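\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}

\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bh}{\boldsymbol{h}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\bK}{\boldsymbol{K}}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\bzero}{\boldsymbol{0}}
\newcommand{\rt}{\tilde r}
\newcommand{\fo}{\mathring f}
\newcommand{\eps}{\varepsilon}
\newcommand{\pl}{\partial}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\mean}{\mathsf{M}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\qed}{\quad\vrule height6pt width4pt depth0pt}
\newcommand{\head}[1]{\medskip\noindent\textbf{\textsl{#1}}\ }
\newcommand{\bull}{\smallskip\noindent$\bullet$\ }

\begin{document}

\title{Sources of physical wavelets as spherical means:\\
A short route to Fourier space}
\author{Claude}
\date{Autonomous unpublished manuscript}
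\maketitle
\tableofcontents

\section{Overview}

A spherical wave becomes a pulsed beam when its source is moved to an
imaginary point. This raises two questions: (a) which distribution in
\textsl{real} spacetime radiates the beam, and (b) what is the Fourier
transform of that distribution? Kaiser answered both in the main results of
\cite{K03}, Theorems 1--3 there. He found an equivalent source on each of a
family of spheroids, its limit on a disk, and an elementary formula for the
Fourier transforms of both.

The derivation is much heavier than the answer. The wave operator is applied
to a step function in oblate spheroidal coordinates. The Fourier transform of
the result is split into a pole term and three Bessel integrals, which are
evaluated with the help of two tabulated formulas. Most of the terms then
cancel, and what is left turns out to depend on an unexpected complex wave
vector $k_\eps$.

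I give a short proof of all three theorems. Green's identity and one
integration by parts express the source as \textsl{a mean over the unit sphere
with no denominator in the integrand}, Equation \eqref{mean}. The disk source
is this mean at $\eps=0$. The Fourier transform is the mean of a plane wave,
and $k_\eps$ is read off from the exponent. No special functions or tables are
needed, and no result of \cite{K03} is assumed. The complete argument is in
Section \ref{S:proofs}.

The statements, the spheroidal coordinates and the idea of shielding the disk
are Kaiser's \cite{K00,K03}, as is the integration by parts that produces the
pole terms in \eqref{Sef}. The closest precedent for \eqref{mean} is his
result that the complex point source for the Laplacian in $\RR^4$ is a
spherical mean of Kirchhoff's type \cite{K00}. Realizable sources for these
beams are studied in \cite{HLK00,K04a,K04b}, and time-harmonic sources for
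different branch cuts in \cite{TBK14}. (I have not seen the full texts of
\cite{HLK00,TBK14}.) The later survey \cite{K06} still refers to \cite{K03}
for the Fourier sources, and I know of no other derivation of them. What I
believe to be new is the formula \eqref{mean} for the shielded source, the
proofs based on it, and the resulting explanation of $k_\eps$.

\section{Complex distance and driven sources}

\subsection{Notation}

The conventions follow \cite{K03}. Fix a timelike vector $y=(\by,iu)$ with
$|u|>a=|\by|>0$, and put
\begin{align*}
x=(\bx,it),\qquad k=(\bk,i\omega),\qquad \tau=t-iu,\qquad
\square=\Delta-\pl_t^2 .
\end{align*}
Dot products are bilinear, a star denotes complex conjugation, and $\Theta$ is
the Heaviside function. The Fourier transform is
$\hat F(k)=\int dx\,e^{-ik\cdot x}F(x)$, where
$k\cdot x=\bk\cdot\bx-\omega t$. Spatial vectors are split into their parts
orthogonal and parallel to $\by$,
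\begin{align*}
\bx=(\brho,\xi),\qquad \bk=(\bh,l),\qquad \by=(\bzero,a),
\end{align*}
with $r=|\bx|$, $\rho=|\brho|$, $h=|\bh|$ and azimuthal angle $\phi$.

\subsection{The spheroids}

The \textsl{complex distance}
\begin{align*}
\rt=\sqrt{(\bx-i\by)^2}=p-iq,\qquad p\ge0,
\end{align*}
is smooth outside the disk $\mathcal D=\{p=0\}=\{\xi=0,\ \rho\le a\}$.
Squaring it gives
\begin{align}\label{pq}
p^2-q^2=r^2-a^2,\quad pq=a\xi,\quad\text{hence}\quad
a^2\rho^2=(p^2+a^2)(a^2-q^2).
\end{align}
So $|q|\le a$, and for $p>0$ the level surface $E_p$ is a spheroid, a linear
image of the unit sphere of vectors $\bn=(\bn_\perp,n_3)$:
\begin{align}\label{param}
\boxed{\ \bx=(b\,\bn_\perp,\ p\,n_3),\qquad q=a\,n_3,\qquad
b=\sqrt{p^2+a^2}.\ }
\end{align}
The spheroids grow with $p$. At $p=0$, \eqref{param} covers $\mathcal D$
twice. The area element of the unit sphere is $d\bn=dq\,d\phi/a$, and I write
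\begin{align*}
\mean[F]=\frac1{4\pi}\int d\bn\,F=\frac1{2a}\int_{-a}^a dq\,\mathring F,
\qquad \mathring F=\frac1{2\pi}\int_0^{2\pi}d\phi\,F .
\end{align*}

\subsection{The beam and its sources}

Let $g$ be holomorphic in the upper or lower half-plane, whichever contains
$\tau$. Since $|q|<|u|$, the point $\tau-\rt$ lies in the same half-plane. The
beam driven by $g$, its \textsl{bare source} and its \textsl{shielded source}
are
\begin{align}\label{defs}
W=\frac{g(\tau-\rt)}{4\pi\rt},\qquad S=-\square W,\qquad
S_\eps=-\square\bigl(\Theta(p-\eps a)\,W\bigr),\quad \eps>0,
\end{align}
with derivatives taken in the sense of distributions. When no argument is
shown, $g$ and $g'$ are evaluated at $\tau-\rt$.

For Fourier transforms in time, I also assume that $g$ grows at most
polynomially on each closed horizontal strip in its half-plane. Then
$t\mapsto g(t-iu)$ has a transform $\hat g(\omega,u)$. In \cite{K03}, $g$ is
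the \textsl{analytic signal} of a driving signal $g_0$, that is, the
convolution of $g_0$ with $1/2\pi i\tau$, so that
\begin{align}\label{ghat}
\hat g(\omega,u)=\hat C(\omega,u)\,\hat g_0(\omega),\qquad
\hat C(\omega,u)=\sgn(u)\,\Theta(\omega u)\,e^{-\omega u}.
\end{align}
Such a $g$ is the Fourier--Laplace transform of a tempered distribution on a
half-line, so it satisfies both assumptions.

\section{Main results on sources}

Throughout, $f(\bx)$ is a smooth test function, subscripts $p,q,\rho,\xi$
denote partial derivatives, and $2\fo_{\rt}=\fo_p+i\fo_q$.

\begin{thm}\label{T1}
{\bf (Shielded source)}

The distribution $S_\eps$ is supported on $E_{\eps a}\times\RR$ and is smooth
in $t$. Let $p=\eps a$, and let $\alpha=\eps a-ia$ and $\alpha^*$ be the
values of $\rt$ at the poles of $E_p$. Then
\begin{align}\label{Sef}
\boxed{\ \langle S_\eps,f\rangle=
\frac{|\alpha|^2}{2a}\left[\frac{g\fo}{i\rt}\right]_{\rt=\alpha^*}^{\rt=\alpha}
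+\frac{|\alpha|^2}{a}\int_{-a}^a\frac{dq}{\rt}\,g\,\fo_{\rt}\,.\ }
\end{align}
Thus $S_\eps$ consists of two point sources, a double layer and a tangential
flow:
\begin{align}\label{Se}
S_\eps=W\Bigl\{-i\delta(\rt-\alpha)+i\delta(\rt-\alpha^*)
+\Bigl|\frac\alpha{\rt}\Bigr|^2\delta(p-\eps a)(\pl_p+i\pl_q)\Bigr\}.
\end{align}
Here the derivatives act on the test function, and $\delta(\rt-\alpha)$ and
$\delta(\rt-\alpha^*)$ are the unit masses at $(p,q)=(\eps a,\pm a)$ with
respect to $dp\,dq$. The same distribution is the spherical mean
\begin{align}\label{mean}
\boxed{\ \langle S_\eps,f\rangle=
\mean\bigl[(g+\rt^*g')\,f+g\,(\bx+i\by)\cdot\nabla f\bigr].\ }
\end{align}
\end{thm}

\begin{thm}\label{T2}
{\bf (Bare source)}

As $\eps\to0$, $S_\eps$ converges to $S$, which is smooth in $t$ and is given
by \eqref{mean} with $p=0$. Let
$\tilde g(\tau,q)=\frac12[g(\tau+iq)+g(\tau-iq)]$ and $q=\sqrt{a^2-\rho^2}$.
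Then, with $\fo$ and its derivatives evaluated on $\mathcal D$,
\begin{align}\label{Sf}
\boxed{\ \langle S,f\rangle=\tilde g(\tau,a)f(\bzero)
+\int_0^a\frac{d\rho}{q}\,\tilde g(\tau,q)
\bigl(a\fo_\rho+i\rho\fo_\xi\bigr).\ }
\end{align}
On $\mathcal D$, both $\fo_p=(q/a)\fo_\xi$ and $\fo_q=-(q/\rho)\fo_\rho$ are
$O(q)$, and equivalent forms of \eqref{Sf} are
\begin{align}
\langle S,f\rangle&=\tilde g(\tau,a)f(\bzero)
+ia\int_0^a\frac{dq}{q}\,\tilde g(\tau,q)\bigl(\fo_p+i\fo_q\bigr),
\label{Sfq}\\
S&=\tilde g(\tau,q)\Bigl\{\delta_3(\bx)
+\frac{\Theta(a-\rho)\delta(\xi)}{2\pi q\rho}\,
(a\pl_\rho+i\rho\pl_\xi)\Bigr\}.\label{S}
\end{align}
\end{thm}

\begin{thm}\label{T3}
{\bf (Fourier transforms of the sources)}

Define the focusing filter, an entire function of $k$, by
\begin{align*}
\Omega(k,\by)=\cos(\mu a)+\frac l\mu\sin(\mu a),\qquad \mu^2=h^2-\omega^2,
\end{align*}
and define $k_\eps=(\bh_\eps,l_\eps,i\omega_\eps)$ by
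\begin{align}\label{ke}
\bh_\eps=\sqrt{1+\eps^2}\,\bh,\qquad l_\eps=l-i\eps\omega,\qquad
\omega_\eps=\omega-i\eps l .
\end{align}
Then for every $\eps\ge0$, with $S_0=S$,
\begin{align}\label{hatS}
\boxed{\ \hat S_\eps(k,y)=
\hat g(\omega,u)\,e^{i\eps\omega a}\,\Omega(k_\eps,\by).\ }
\end{align}
The map $k\mapsto k_\eps$ is a scaling by $\sqrt{1+\eps^2}$ followed by a real
rotation of the $(l,i\omega)$ plane, so $k_\eps^2=(1+\eps^2)k^2$. On the
complex light cone $k^2=0$ we have $l=\pm i\mu$ and
$\Omega=e^{\pm i\mu a}=e^{la}$.
\end{thm}

\begin{cor}\label{C1}
{\bf (Event, static and time-harmonic sources)}

\bull For the event source, $g(\tau)=1/2\pi i\tau$, we have
$\tilde g=i\tau/2\pi z^2$ on $\mathcal D$, where $z^2=\rt^2-\tau^2$. Its
transform is $\hat C(\omega,u)\,\Omega(k,\by)$.

\bull For the static source, $g\equiv1$, we have $\tilde g=1$. Its spatial
transform is $\cos(ha)+(l/h)\sin(ha)$.

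\bull If $g$ is a multiple of $e^{-i\omega\tau}$, then
$\tilde g=g(\tau)\cosh(\omega q)$.
\end{cor}

\head{Remark.} These statements differ from the arXiv text of \cite{K03} in
three small ways. First, \eqref{Se} appears there with the opposite overall
sign, which is inconsistent with \eqref{Sef}: for $g=f=1$, the total charge
must be $+1$. Second, the displayed event source there lacks the factor $i$ in
$\tilde g$. Third, the light cone statement is written there as an
equivalence. Since
\begin{align}\label{cone}
\Omega-e^{\pm i\mu a}=(l\mp i\mu)\,\frac{\sin(\mu a)}{\mu}\,,
\end{align}
its converse holds except when $\mu a$ is a nonzero integer multiple of $\pi$.

\section{Interpretation and discussion}

The proofs do not depend on this section, but it shows why they are short.

\bull \textsl{The spheroid is the shadow of a round sphere.} In Euclidean
$\RR^4$, put $X=(\bx,q)$ and $Y=(\by,-p)$. The first two relations in
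\eqref{pq} say exactly that
\begin{align*}
X\cdot Y=0,\qquad X^2=Y^2 .
\end{align*}
Hence $E_p$ is the projection to $\RR^3$ of the sphere $(X-iY)^2=0$, and
$\mean$ is the uniform mean over that sphere. With
$F(\bx,s)=g(\tau-p+is)f(\bx)$, Equation \eqref{mean} becomes
\begin{align*}
\langle S_\eps,f\rangle=\mean\bigl[F+(X+iY)\cdot\nabla_4F\bigr].
\end{align*}
This is the four-dimensional complex point source of \cite{K00}, placed at
$iY$. Shielding merely gives $Y$ a fourth component.

\bull \textsl{The origin of $k_\eps$.} The similarity of $\RR^4$ given by
\begin{align*}
R_\eps(\brho,\xi,s)=
\bigl(\sqrt{1+\eps^2}\,\brho,\ \xi+\eps s,\ s-\eps\xi\bigr)
\end{align*}
carries the vectors $X,Y$ for $p=0$ to those for $p=\eps a$. The map
$k\mapsto k_\eps$ is its transpose. This is why a single function $\Omega$
serves for all $\eps$.

\bull \textsl{The origin of the cancellations.} Equations \eqref{Sef} and
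\eqref{mean} come from the same integration by parts, with weights $b^2$ and
$a^2-q^2$ respectively. The first weight creates point sources at the poles,
which must cancel again in Fourier space. The second vanishes at the poles and
never creates them.

\section{The Weyl representation}

The remaining theorem of \cite{K03} is an application of the source formula.
For completeness I derive it as well. The partial fractions are Kaiser's, and
the standard device of a complex frequency replaces his tabulated Hankel
transform.

\begin{cor}\label{C2}
{\bf (Angular spectrum of the time-harmonic beam)}

Let $\omega\ne0$ be real. Take $\mu>0$ for $h>|\omega|$ and
$\mu=-i\sgn(\omega)\sqrt{\omega^2-h^2}$ for $h<|\omega|$. Then for $\xi\ne0$,
\begin{align}\label{weyl}
B_\omega\equiv\frac{e^{i\omega\rt}}{4\pi\rt}
=\int_{\RR^2}\frac{d\bh}{(2\pi)^2}\,
\frac{e^{i\bh\cdot\brho-\mu\sgn(\xi)(\xi-ia)}}{2\mu}\,.
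\end{align}
Across $\xi=0$, $B_\omega$ is analytic for $\rho>a$. For $\rho<a$ it jumps by
$J=i\cosh(\omega q)/2\pi q$, where $q=\sqrt{a^2-\rho^2}$. The Fourier
transform of $\Theta(a-\rho)J$ in $\brho$ is $i\sin(\mu a)/\mu$.
\end{cor}

\head{Proof.} First let $\operatorname{Im}\omega>0$ and
$\operatorname{Re}\mu>0$, so that $B_\omega$ is integrable. Theorem \ref{T2}
with $g(\tau)=e^{-i\omega\tau}$, together with \eqref{key} below, gives
$(\mu^2+l^2)\hat B_\omega=\Omega$. Therefore
\begin{align*}
\hat B_\omega=\frac{e^{i\mu a}}{2\mu(\mu+il)}
+\frac{e^{-i\mu a}}{2\mu(\mu-il)}\,.
\end{align*}
This is the transform in $\xi$ of $e^{-\mu\sgn(\xi)(\xi-ia)}/2\mu$, which
proves \eqref{weyl} for such $\omega$. The bounds $|\mu-h|\le|\omega|$ and
$|\mu|^2\ge|h^2-(\operatorname{Re}\omega)^2|$ allow
$\operatorname{Im}\omega\to0$ by dominated convergence.

Off $\mathcal D$, $\rt$ is analytic. On the two faces of $\mathcal D$ it
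equals $\mp i\sqrt{a^2-\rho^2}$, which gives $J$. Since $d\brho=q\,dq\,d\phi$,
the transform of the jump is $ia\,\mean[e^{\omega q-i\bh\cdot\brho}]$ at
$p=0$. By \eqref{arch} below, this is $i\sin(\mu a)/\mu$.\qed

\section{Appendix: proofs of the source theorems}\label{S:proofs}

Differentiating \eqref{param} gives $b^2\bx_p=p\bx+q\by$ and
$(a^2-q^2)\bx_q=p\by-q\bx$. Hence
\begin{align}\label{vec}
b^2f_p+i(a^2-q^2)f_q=\rt\,(\bx+i\by)\cdot\nabla f .
\end{align}
Since $E_p$ is the image of the unit sphere under $\operatorname{diag}(b,b,p)$,
its outward vector area element and the volume element are
\begin{align}\label{area}
d\boldsymbol A=(bp\,\bn_\perp,\ b^2n_3)\,d\bn=b^2\bx_p\,d\bn,\qquad
d\bx=dp\ \bx_p\cdot d\boldsymbol A=|\rt|^2\,dp\,d\bn .
\end{align}

\head{Proof of Theorem \ref{T1}.}
Off $\mathcal D$ we have $\nabla\rt=(\bx-i\by)/\rt$, so $(\nabla\rt)^2=1$ and
$\Delta\rt=2/\rt$. Thus $\Delta W=g''/4\pi\rt=\pl_t^2W$, just as for a real
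source point. The cutoff in \eqref{defs} does not depend on $t$. So with
$w=4\pi W=g/\rt$, Green's identity and \eqref{area} give, at each time,
\begin{align*}
\langle S_\eps,f\rangle=\int_{p>\eps a}d\bx\,(f\Delta W-W\Delta f)
=b^2\,\mean[\,wf_p-w_pf\,]\qquad(p=\eps a).
\end{align*}
This shows the support and the smoothness in $t$.

Because $w$ is holomorphic in $p-iq$, we have $iw_q=w_p$. For any polynomial
$\chi(q)$, therefore,
\begin{align*}
i\pl_q(\chi wf)=\chi w_pf+i\chi wf_q+i\chi'wf .
\end{align*}
The mean of the left side is $(i/2a)[\chi wf]_{q=-a}^{q=a}$. (The poles cause
no trouble, since $f_q=O((a^2-q^2)^{-1/2})$ is integrable.) Adding the mean of
the right side and subtracting that of the left, we get
\begin{align}\label{chi}
\langle S_\eps,f\rangle=\frac{[\chi wf]_{q=-a}^{q=a}}{2ia}
+\mean\Bigl[w\,(b^2f_p+i\chi f_q)
+\bigl(i\chi'w-(b^2-\chi)w_p\bigr)f\Bigr].
\end{align}

\bull Take $\chi=b^2=|\alpha|^2$. The coefficient of $f$ in the mean vanishes,
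and \eqref{chi} is \eqref{Sef}. Equation \eqref{Se} says the same thing,
because $d\bx=|\rt|^2dp\,dq\,d\phi/a$.

\bull Take $\chi=a^2-q^2$. Now the boundary term vanishes, and by \eqref{vec}
the derivative term is $g\,(\bx+i\by)\cdot\nabla f$. Since
$i\chi'=\rt-\rt^*$ and $b^2-\chi=\rt\rt^*$, the coefficient of $f$ is
\begin{align*}
\rt w-\rt^*\pl_p(\rt w)=g+\rt^*g' .
\end{align*}
This is \eqref{mean}.\qed

\head{Proof of Theorem \ref{T2}.}
By \eqref{area}, $W$ is locally integrable, so $S_\eps\to S$ as distributions.
The integrand of \eqref{mean} is continuous in $(p,\bn,t)$ down to $p=0$, so
we may simply set $p=0$ there. Then $\xi=0$, $\rho^2=a^2-q^2$,
$g=g(\tau+iq)$ and $g+\rt^*g'=\pl_q(qg)$. Integrating by parts with
$\fo_q=-q\fo_\rho/\rho$, we find
\begin{align*}
\langle S,f\rangle
&=\frac1{2a}\int_{-a}^a dq\,
\Bigl[\fo\,\pl_q(qg)+g\,(\rho\fo_\rho+ia\fo_\xi)\Bigr]\\
&=\tilde g(\tau,a)f(\bzero)
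+\frac12\int_{-a}^a\frac{dq}{\rho}\,g\,(a\fo_\rho+i\rho\fo_\xi).
\end{align*}
Everything in the last integrand except $g$ is even in $q$. Folding the
integral onto $[0,a]$ and using $dq/\rho=-d\rho/q$ gives \eqref{Sf}, and
\eqref{S} restates it with $d\bx=\rho\,d\rho\,d\phi\,d\xi$. At $p=0$ we have
$\bx_p=(\bzero,q/a)$, so $\fo_p=(q/a)\fo_\xi$, and \eqref{Sfq} follows.
Finally, $\fo$ is smooth and even in $\rho$, so $\fo_\rho/\rho$ is bounded and
both $\fo_p$ and $\fo_q$ are $O(q)$.\qed

\head{Proof of Theorem \ref{T3}.}
For $\bK\in\mathbb C^3$ and $K^2=\bK\cdot\bK$,
\begin{align}\label{arch}
\mean\bigl[e^{-i\bK\cdot\bn}\bigr]=\frac{\sin K}{K},\qquad
\mean\bigl[(1-i\bK\cdot\bn)\,e^{-i\bK\cdot\bn}\bigr]=\cos K .
\end{align}
Indeed, for real $\bK$ we may take the polar axis along $\bK$. The means are
then $\frac12\int_{-1}^1ds\,e^{-iKs}$ and
$\frac12\int_{-1}^1ds\,\pl_s(se^{-iKs})$. Both sides of each identity are
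entire in $\bK$, so the complex case follows.

The Fourier transform in $t$ takes $g(\tau-\rt)$ to $\hat g\,e^{i\omega\rt}$
and $g'(\tau-\rt)$ to $-i\omega\hat g\,e^{i\omega\rt}$. This is the usual
shift of contour. It is valid for distributions because the transform of a
function in $C_c^\infty(\RR)$ is entire and decreases rapidly on horizontal
strips. The source has compact spatial support, so we may put
$f=e^{-i\bk\cdot\bx}$ in \eqref{mean}. This gives $\hat S_\eps=\hat g\,I$,
where
\begin{align*}
I=\mean\Bigl[\bigl(1-i\omega\rt^*-i\bk\cdot(\bx+i\by)\bigr)\,
e^{i\omega\rt-i\bk\cdot\bx}\Bigr].
\end{align*}
By \eqref{param}, the exponent is $i\omega p-i\bK\cdot\bn$ and the amplitude
is $1-i\bK\cdot\bn+al_\eps$, where
\begin{align*}
\bK=(b\,\bh,\ pl+i\omega a)=a\,(\bh_\eps,\ i\omega_\eps).
\end{align*}
Hence $K=a\mu_\eps$ with $\mu_\eps^2=h_\eps^2-\omega_\eps^2$, and \eqref{arch}
yields, for every complex $\omega$,
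\begin{align}\label{key}
I=e^{i\omega p}\Bigl(\cos K+al_\eps\,\frac{\sin K}{K}\Bigr)
=e^{i\eps\omega a}\,\Omega(k_\eps,\by).
\end{align}
This proves \eqref{hatS}.

The filter is entire because it is even in $\mu$. By \eqref{ke}, the pair
$(l,i\omega)$ is multiplied by the matrix
$\bigl(\begin{smallmatrix}1&-\eps\\ \eps&1\end{smallmatrix}\bigr)$, which is
$\sqrt{1+\eps^2}$ times a rotation. The light cone statement follows from
$k^2=\mu^2+l^2$ and \eqref{cone}.\qed

\head{Proof of Corollary \ref{C1}.}
Substitute each $g$ into the definition of $\tilde g$, noting that
$z^2=-(\tau^2+q^2)$ on $\mathcal D$. The two transforms are \eqref{hatS} with
$\eps=0$ and $\hat g=\hat C$, and \eqref{key} with $\eps=\omega=0$.\qed

\section{Conclusions}

One identity, \eqref{chi}, contains the three source theorems of \cite{K03}.
A constant weight gives the shielded source in its original form. The weight
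$a^2-q^2$ gives a spherical mean that stays regular as the spheroid collapses
to the disk. The Fourier sources are elementary for the same reason that the
transform of a uniform spherical shell is: both are averages of a plane wave
over a round two-sphere.

\end{document}
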